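# A short proof of Archimedes' principle for Brownian liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Chen and Pal proved that a large disc in a liquid of small hard Brownian discs, under strong gravity, floats or sinks according to Archimedes' law. We give a short proof with explicit constants. Floating follows from a telescoping sum and an exchange of two horizontal layers. Sinking follows from repacking one layer. The only outside input is the value $\pi/\sqrt{12}$ of the optimal disc packing density. The original proof requires the depth of the liquid to stay bounded as the small radius $\rho$ tends to $0$. Ours allows any depth for floating, and depth up to order $1/\rho$ for sinking.

## 1. The theorem

### The model

The vessel is $D=(0,\infty)\times(-1,1)$, and we call the first coordinate *height*. Let $N\ge2$. A *configuration* is a point $x=(x^1,\dots,x^N)\in\mathbb R^{2N}$ such that the open *large disc* $K=B(x^1,\frac12)$ and the open *small discs* $B(x^k,\rho)$, $k\ge2$, are disjoint and contained in $D$. The configurations form a closed set $\mathcal X$. Put
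$$h=x^1_1,\qquad T=\max_{k\ge2}x^k_1,\qquad E_w=wh+\sum_{k\ge2}x^k_1 .$$
Thus $E_w$ is the potential energy when the large disc has weight $w$ and each small disc has weight $1$.

In [3] the discs perform reflecting Brownian motions, with downward drift $a_1$ for the large disc and $a_2$ for the small ones. With $a=a_2$ and $w=a_1/a_2$, the stationary distribution is the probability measure
$$\mu_{a,w}(dx)\ \propto\ e^{-2aE_w(x)}\,\mathbf 1_{\mathcal X}(x)\,dx .$$
The process is symmetric with respect to this measure by its definition [3, Definition 2.1]. Archimedes' principle is a statement about this explicit measure, and we use no property of the process.

### What was known

Write $\kappa=\pi/(4\sqrt{12})$.

**Theorem A** (Burdzy, Chen and Pal [3, Theorem 5.3]). *Fix $\beta>2-\pi/4$. For all $p,\delta,\gamma>0$ there are $\rho_0>0$ and $N_0$ with the following property. If $\rho<\rho_0$, $N\ge N_0$ and $2-\pi/4<\rho^2N\sqrt{12}<\beta$, then there is $a_0$ such that, for all $a\ge a_0$:*

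1. *if $w\le(\kappa-\gamma)/\rho^2$, then $\mu_{a,w}(h<T-\frac12-\delta)<p$;*
2. *if $w\ge(\kappa+\gamma)/\rho^2$, then $\mu_{a,w}(h>\frac12+\delta)<p$.*

The depth bound $\beta$ is not displayed in the printed statement. It is fixed at the start of the proof in [3], and the smallness required of $\rho$ there depends on it; see the last display in the proof of part (i).

That proof separates configurations with and without a vacancy, and derives a lower density bound for the latter. It compares them, rank by rank, with a honeycomb packing and splits into two further cases. Finally it moves the large disc by reflecting part of the honeycomb in a lattice symmetry axis. I know of no other proof. The later theorem of Burdzy and Małecki [4] concerns a different model, an ideal gas.

### What is new

**Theorem 1.** *Let $\gamma,\delta\in(0,1)$, and let $0<\rho\le1/100$ satisfy $64\rho\log(1/\rho)<\gamma\delta$. Let $N\ge2$ be arbitrary, and put*
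$$w_-=\frac{\kappa-\gamma}{\rho^2},\qquad w_+=\frac{\kappa+\gamma/2}{\rho^2}+\frac{42\rho N}{\delta}.$$
*Then, as $a\to\infty$:*

1. *$\mu_{a,w}(h\le T-\frac12-\delta)\to0$, uniformly in $0<w\le w_-$;*
2. *$\mu_{a,w}(h\ge\frac12+\delta)\to0$, uniformly in $w\ge w_+$.*

**Theorem 1 implies Theorem A.** We may assume $\gamma,\delta<1$, since decreasing them strengthens Theorem A. We have $w_+\le(\kappa+\gamma)/\rho^2$ whenever
$$\rho^3N\le\gamma\delta/84. \tag{1}$$
If $\rho^2N\sqrt{12}<\beta$, then (1) holds for all sufficiently small $\rho$. This gives Theorem A with $N_0=2$, and without the lower bound on $\rho^2N$.

**Scope.** The printed statement in [3] can also be read as asking for a single $\rho_0$ that works for all $\beta$. Theorem 1 proves this stronger reading for floating. For sinking it proves it in the range (1), which allows $N$ of order $\rho^{-3}$ instead of $\rho^{-2}$. For still larger $N$ we need the larger weight $w_+$. Sinking at the original threshold for arbitrarily large $N$ and fixed $\rho$ is proved neither in [3] nor here, and I do not know whether it holds.

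**Method.** From [3] we keep two ideas: reduce to energy minimization, and compare with the honeycomb packing. The new arguments are in Sections 3 and 4. They need no case distinction, vacancy argument or lattice symmetry. No result of [3] is used.

Throughout, $\rho\le1/100$, and $|\cdot|$ applied to a set denotes Lebesgue measure. We put
$$\sigma=\frac1{\sqrt{12}\,\rho^2},\qquad \varepsilon=40\rho,\qquad \lambda=\sigma(2-6\rho).$$
The critical weight $\kappa/\rho^2$ equals $\sigma\pi/4=\sigma|K|$. For $w\ge0$, a *ground state* is a configuration that minimizes $E_w$ over $\mathcal X$.

## 2. Counting discs

Call a set *separated* if its points are at mutual distance at least $2\rho$. Let $\Lambda$ be a triangular lattice with minimal distance $2\rho$. It has $\sigma$ points per unit area. We use the theorem of Thue and Fejes Tóth [5]: *a packing of congruent discs in the plane has density at most $\pi/\sqrt{12}$.* In particular, a periodic separated set has at most $\sigma$ points per unit area.

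For a bounded measurable set $U\subset\mathbb R^2$, let $U^+$ be its open $2\rho$-neighbourhood. Then
$$\#Q\le\sigma|Q^+|\quad\text{for every finite separated set }Q, \tag{2}$$
$$\#(\Lambda\cap U^+)\ge\sigma|U|. \tag{3}$$

Inequality (2) follows from a standard averaging argument (compare [1, 2]). Work on the torus $\mathbb R^2/L\Lambda$, with $L$ a large integer. Every translate $\Lambda+z$ is a separated set of maximal size on this torus. Deleting its points in $Q^+$ and inserting $Q$ keeps it separated. Hence $\#Q\le\#((\Lambda+z)\cap Q^+)$, and averaging over $z$ gives (2).

For (3), note that the Voronoi hexagons of $\Lambda$ have area $1/\sigma$ and circumradius less than $2\rho$. Those that meet $U$ cover $U$ and have their centres in $U^+$.

A *site* is a point $z\in\Lambda$ with $|z_2|\le1-\rho$. It is *$K$-free* if $B(z,\rho)$ misses $K$. Write
$$A_K(s,t)=\big|([s,t]\times[-1,1])\setminus K\big|.$$

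**Lemma 2.** *Let $K=B(c,\frac12)\subset D$ and $s\le t\le s+3$.*

*(a) In a configuration with large disc $K$, at most $\sigma(A_K(s,t)+\varepsilon)$ small centres have height in $[s,t]$.*

*(b) At least $\sigma(A_K(s,t)-\varepsilon)$ of the $K$-free sites have height in $[s+2\rho,t]$.*

*(c) For every $j\ge1$, at least $j$ sites have height in $[s+2\rho,\ s+6\rho+j/\lambda]$.*

*Proof.* (a) Let $Q$ be the set of these centres. Then
$$Q^+\subset\big([s-2\rho,t+2\rho]\times[-1-\rho,1+\rho]\big)\setminus B(c,\tfrac12-\rho).$$
This set has area at most $A_K(s,t)+4\rho(2+2\rho)+6\rho+\pi\rho\le A_K(s,t)+\varepsilon$. Apply (2).

(b) Apply (3) to the possibly empty set
$$U=\big([s+4\rho,t-2\rho]\times[-1+3\rho,1-3\rho]\big)\setminus B(c,\tfrac12+3\rho).$$
Its area is at least $A_K(s,t)-12\rho-18\rho-\pi(3\rho+9\rho^2)\ge A_K(s,t)-\varepsilon$.

(c) Apply (3) to $U=[s+4\rho,\ s+4\rho+j/\lambda]\times[-1+3\rho,1-3\rho]$, which has area $j/\sigma$. ∎

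## 3. A light disc floats

**Proposition 3.** *Let $0<\gamma<1$, $\rho\le\gamma/140$ and $0\le w\le\sigma(\pi/4-\gamma)$. Every ground state satisfies*
$$T-h-\tfrac12\le\frac{64}{\gamma}\,\rho\log\frac1\rho .$$

*Proof.* Let $b=h+\frac12$ be the height of the top of $K$, and let $\ell=T-b$. We may assume $\ell>0$. Let $t_1\ge\dots\ge t_m$ be the heights of the small centres strictly above $b$, and put $t_{m+1}=b$.

*Step 1: the layer above $K$ is heavy.* For $1\le k\le m$, let $M_k=(t_1+\dots+t_k)/k$. Move the $k$ highest small discs to the $k$ lowest sites of height at least $t_{k+1}+2\rho$. The result is a configuration, because $K$ and all the other small centres lie at or below height $t_{k+1}$. The energy cannot decrease, so Lemma 2(c) gives
$$M_k-t_{k+1}\le6\rho+\frac{k+1}{2\lambda}.$$
For $k<m$ we have $M_k-M_{k+1}=(M_k-t_{k+1})/(k+1)$. Since $M_1=T$,
$$\ell=\sum_{k=1}^{m-1}(M_k-M_{k+1})+(M_m-t_{m+1})\le\frac m\lambda+6\rho\sum_{k=1}^m\frac1k .$$
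The harmonic sum is at most $1+\log m\le\rho^2m+2\log(1/\rho)$. Also $1/\lambda\le(\frac12+2\rho)/\sigma$ and $6\rho^3\le2\rho/\sigma$. Therefore
$$\ell\le\Big(\frac12+4\rho\Big)\frac m\sigma+12\rho\log\frac1\rho . \tag{4}$$

*Step 2: exchange two layers.* Consider the layer consisting of $K$ and the small discs centred at heights in $[b-1,b]$. By Lemma 2(a), its total weight is at most
$$w+\sigma(2-\pi/4+\varepsilon)\le\sigma(2-\gamma+\varepsilon).$$
Raise this layer by $\ell+4\rho$, and lower the $m$ discs above it by $1-2\rho$.

The unmoved centres lie below height $b-1$, and $b-1\ge0$. The lowered centres have heights in $[b-1+2\rho,\ b-1+\ell+2\rho]$. The raised small centres, and the whole of the raised large disc, have height at least $b-1+\ell+4\rho$. So the result is a configuration, and minimality gives
$$(1-2\rho)\,m\le\sigma(2-\gamma+\varepsilon)(\ell+4\rho). \tag{5}$$

Together, (4) and (5) give $\ell\le\theta(\ell+4\rho)+12\rho\log(1/\rho)$, where
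$$\theta=\frac{1+8\rho}{1-2\rho}\Big(1-\frac\gamma2+20\rho\Big)\le1-\frac\gamma2+31\rho\le1-\frac\gamma4 .$$
Hence $\gamma\ell/4\le4\rho+12\rho\log(1/\rho)\le16\rho\log(1/\rho)$. ∎

## 4. A heavy disc sinks

**Proposition 4.** *Every ground state satisfies*
$$\Big(w-\frac{\sigma\pi}4\Big)\min\Big(h-\frac12,\,1\Big)\le240\sigma\rho+42\rho N .$$

*Proof.* Let $\ell=\min(h-\frac12,1)$, and let $K'\subset D$ be $K$ lowered by $\ell$. Put
$$s=h-\tfrac12-\ell-\rho,\qquad b=h+\tfrac12,\qquad b'=b+\varepsilon .$$
Then $s\ge-\rho$ and $b'-s\le3$. Both $K$ and $K'$ lie between the heights $s+\rho$ and $b$.

Let $m$ be the number of small centres with height in $[s,b]$. For $t\in[s,b']$, let $F(t)$ count those among them of height at most $t$. Let $G(t)$ count the $K'$-free sites with height in $[s+2\rho,t]$. Since $A_{K'}(s,b')=A_K(s,b)+2\varepsilon$, Lemma 2(a) and (b) give $G(b')\ge m$.

We can therefore form a new configuration as follows.

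- Replace $K$ by $K'$.
- Move the $m$ small discs to the $m$ lowest $K'$-free sites with height in $[s+2\rho,b']$.
- Raise every small disc originally centred above $b$ by $\varepsilon+2\rho=42\rho$.

The discs centred below $s$ stay where they are. The margins of $\rho$ and $2\rho$ prevent all overlaps. The first move lowers the energy by $w\ell$, and the third raises it by at most $42\rho N$.

It remains to bound the cost of the second move. The sum of the $m$ heights is $mb'-\int_s^{b'}F$ before the move and $mb'-\int_s^{b'}\min(m,G)$ after it. By Lemma 2(a) and (b), $F\le G+\sigma(g+2\varepsilon)$, where
$$g(t)=A_K(s,t)-A_{K'}(s,t)=\big|\{z\in K:\ t<z_1\le t+\ell\}\big|\ge0 .$$
Fubini's theorem gives $\int_s^{b'} g\le\ell|K|=\ell\pi/4$. Since also $F\le m$, the cost is
$$\int_s^{b'}\big(F-\min(m,G)\big)\,dt\le\sigma\int_s^{b'}(g+2\varepsilon)\,dt\le\frac{\sigma\pi}4\,\ell+240\sigma\rho .$$
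The total change in energy is nonnegative, which is the claim. ∎

## 5. From ground states to the stationary distribution

Fix $\rho$ and $N$. The next lemma is Laplace's method, with the weight allowed to vary.

**Lemma 5.** *Let $w\ge0$. Let $S\subset\mathcal X$ be a closed set that contains no ground state of $E_w$ and on which $h/E_w$ is bounded. If $a_j\to\infty$ and $0<w_j\to w$, then $\mu_{a_j,w_j}(S)\to0$.*

*Proof.* Assume $S\ne\varnothing$. On $S$, all heights are bounded by a constant multiple of $E_w$. So $e^{-E_w}$ is integrable over $S$, and $E_w$ attains a minimum $e_*>0$ on $S$. By hypothesis, some configuration has energy less than $e_*$.

An arbitrarily small perturbation removes all contacts from that configuration. To see this, order the $N$ centres by nondecreasing height and raise the $i$th by $i\eta$, for a small $\eta>0$. This strictly increases all pairwise distances and lifts every disc off the floor. Then multiply all horizontal coordinates by a factor slightly less than $1$, which removes the contacts with the side walls.

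Hence there are a ball $V\subset\mathcal X$ of positive volume and a number $q\in(0,1)$ with $\sup_VE_w<q^2e_*$. For large $j$ we have $E_{w_j}\le q^2e_*$ on $V$. Because $h/E_w$ is bounded on $S$, we also have $E_{w_j}\ge qE_w$ on $S$ for large $j$. Thus
$$\mu_{a_j,w_j}(S)\le\frac1{|V|}\int_Se^{-2a_j(qE_w-q^2e_*)}\,dx\le\frac1{|V|}\int_Se^{-2a_jq(1-q)E_w}\,dx .$$
The right side tends to $0$ by dominated convergence. ∎

**Proof of Theorem 1.** Since $\log(1/\rho)>4$, the hypothesis gives $140\rho<\gamma\delta$.

*Part 1.* We may assume $w_->0$. Let $S=\{h\le T-\frac12-\delta\}$. On $S$ we have $h\le T\le E_w$ for every $w\ge0$. Since $w_-\le\sigma(\pi/4-\gamma)$, Proposition 3 shows that $S$ contains no ground state for any $w\in[0,w_-]$.

If the uniform convergence failed, there would be $a_j\to\infty$ and $w_j\in(0,w_-]$ with $\mu_{a_j,w_j}(S)$ bounded away from $0$. A subsequence of $(w_j)$ converges in $[0,w_-]$, contradicting Lemma 5.

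*Part 2.* Let $S=\{h\ge\frac12+\delta\}$. We have
$$\Big(w_+-\frac{\sigma\pi}4\Big)\delta=\frac{\gamma\delta}{2\rho^2}+42\rho N>\frac{70}{\rho}+42\rho N>240\sigma\rho+42\rho N .$$
By Proposition 4, $S$ contains no ground state of $E_{w_+}$. Since $h\le E_{w_+}/w_+$, Lemma 5 gives $\mu_{a,w_+}(S)\to0$.

For $w\ge w_+$, the measure $\mu_{a,w}$ is obtained from $\mu_{a,w_+}$ by multiplying by $e^{-2a(w-w_+)(h-1/2-\delta)}$ and normalizing. This factor is at most $1$ on $S$ and at least $1$ off $S$. Hence $\mu_{a,w}(S)\le\mu_{a,w_+}(S)$, which gives the uniformity. ∎
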